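# An array of exactly pure heralded single photon sources at the maximum heralding probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large photonic networks need many sources whose photons are pure, identical and frequently available. Waveguide pair sources are now nearly pure at low gain, but time ordering populates unwanted modes as the gain rises. Here we show theoretically that this impurity can be removed completely in a single pass. Within the standard coupled-mode model, we find every coupling that emits exactly one pair of modes. One is realised by spontaneous four-wave mixing (SFWM) in a finite waveguide with two rectangular pumps and a secant-tapered nonlinearity. With self- and cross-phase modulation included and no filters, it heralds photons of unit purity with probability 1/4 per pulse, the largest possible value. At the same gain, every factorable coupling gives a purity below 99.1%. We also bound the effect of pump and fabrication errors on the interference of any number of sources.

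---

Photons from separate sources interfere perfectly only if they occupy the same pure mode. As networks grow, both the impurity of each photon and its probability of being absent compound. An array of sources must therefore be pure and bright at the same operating point.

Spring *et al.* [1] fabricated 18 closely matched SFWM sources on a silica chip and interfered photons from three of them. Their calculated purity was 87% before filtering and 97% after, and the pair probability was about 0.025 per pulse. Dual-pump walk-off [2–4], multimode waveguides [5] and resonators [6] have since been used to improve purity, with resonators reaching a Hong–Ou–Mandel visibility of 99.5%. Gaussian pump and poling profiles now give intensity-inferred purities of 99.93% in bulk crystals [7] and 99.89% on chip [8].

These designs aim to make the low-gain pair amplitude factorable. A pure source with a number-resolving herald, however, is most productive at one pair per pulse on average, where it succeeds with probability 1/4 [9]. At such gains, time ordering changes the pair amplitude [10], and numerical studies find that apodized sources lose purity [11,12]. Double-pass arrangements mitigate time ordering at the cost of a second stage [11,13]. To our knowledge, no single-pass design is known to be exactly pure at finite gain.

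Here we replace factorability with a condition that is necessary and sufficient at every gain, and we give two waveguide designs that meet it. The closest earlier design is the pump-collision scheme of Christensen, McKinstrie and co-workers [3,4], whose group-velocity matching we adopt. All results are analytical, and the proofs are in the Supplementary Information (SI).

### Spontaneous four-wave mixing at finite gain

We use the usual model of a lossless waveguide with undepleted pumps, in which each wave has its own group velocity and dispersion across its bandwidth is neglected [4,14]. Let $x$ label time slices moving with the signal $a$, and let $y$ label those moving with the idler $b$. The fields obey (see Methods)

$$\partial_y a=\kappa\, b^\dagger,\qquad \partial_x b^\dagger=\kappa^* a. \tag{1}$$

The coupling $\kappa(x,y)$ is the product of the pump envelopes and the local nonlinearity. We define the gain as $\Gamma=\iint|\kappa|^2dx\,dy$, with $0<\Gamma<\infty$. The output state is

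$$|\Psi\rangle=e^{-\Gamma/2}\exp\Big[\iint f(x,y)\,a^\dagger(x)b^\dagger(y)\,dx\,dy\Big]|0\rangle. \tag{2}$$

The pair amplitude $f$ equals $\kappa$ only to first order. Its singular values $\sigma_k$ satisfy the exact sum rule

$$\prod_k(1-\sigma_k^2)=e^{-\Gamma}. \tag{3}$$

An ideal detector that finds exactly one signal photon heralds an idler of purity $\mathcal P=\sum\sigma_k^4/(\sum\sigma_k^2)^2$. By Eq. (3), the probability of heralding a photon in any chosen mode is at most $e^{-\Gamma}(1-e^{-\Gamma})\le 1/4$. Reaching 1/4 requires both $\mathcal P=1$ and $\Gamma=\ln2$.

The pure sources can be described completely. *The pair amplitude is $f=\phi(x)w(y)$ if and only if $\lambda=\|\phi\|\|w\|<1$ and*

$$\kappa(x,y)=\frac{\phi(x)\,w(y)}{1-\Phi(x)W(y)},\qquad \Phi(x)=\int_x^\infty|\phi|^2,\quad W(y)=\int_y^\infty|w|^2. \tag{4}$$

The output is then $\sqrt{1-\lambda^2}\sum_n\lambda^n|n,n\rangle$ in a single pair of modes. Where $\kappa$ is smooth and nonzero, Eq. (4) implies Liouville's equation, $\partial_x\partial_y\ln|\kappa|=|\kappa|^2$. The familiar factorability rule amounts to dropping its right-hand side.

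Equation (1) is also a linear problem of soliton theory, where finite-rank scattering data are known to give explicit "lump" potentials [15–17]. We do not claim the functional form (4) as new mathematics. Our contribution is its role as the complete purity condition, together with the limits, designs and tolerances below.

Existing designs face two limits (SI IV).

First, *a finite waveguide driven by a single pump is never exactly pure*, whatever the pump shape, apodization or gain. This covers the architecture of Ref. [1].

Second, *all factorable couplings $\kappa=A(x)B(y)$ have the same purity at a given gain*, and

$$\mathcal P<0.991\qquad\text{at }\Gamma=\ln 2. \tag{5}$$

This covers ideal Gaussian apodization and ideal pump collisions in a uniform guide, with Kerr phases neglected. No further improvement in low-gain factorability can remove this error.

### Two exactly pure sources

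**Secant source.** Let pump $p$ travel with the signal and pump $q$ with the idler, and let $\Delta\beta$ be the difference of their inverse group velocities. Both pumps are rectangular, with duration $|\Delta\beta|L/2$. The slower pulse enters a guide of length $L$ immediately ahead of the faster one, so that they finish crossing at the exit. For any $X\in(0,\pi/2)$, taper the coupling per unit length as

$$|G(z)|=\frac{2X}{L}\sec\!\Big[X\Big(\frac{2z}{L}-1\Big)\Big],\qquad 0\le z\le L. \tag{6}$$

The coupling is then confined to the square $0\le x,y\le X$, where

$$\kappa=\sec(x+y-X),\qquad f=\cos X\,\sec x\,\sec y,\qquad \lambda=\sin X. \tag{7}$$

The purity is exactly one, and the choice $X=\pi/4$ gives a heralding probability of exactly 1/4.

The required taper is mild: the coupling is $\sqrt2$ times stronger at the facets than at the centre, the reverse of conventional apodization. The solution remains exact under self- and cross-phase modulation, provided the guide is locally phase matched with the Kerr shifts included (see Methods).

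**Hyperbolic-secant source.** A second solution needs only one pump and suits down-conversion with a backward idler [18]. A rectangular pump travels with the signal, and the poling sets $|G(z)|=\ell^{-1}\operatorname{sech}(z/\ell)$. The pump lasts $X(\beta_s+\beta_i)\ell$, where $\beta_s$ and $\beta_i$ are the inverse group speeds. On the strip $0\le x\le X$,

$$\kappa=\operatorname{sech}(x-y),\qquad f=e^{x-X}\operatorname{sech}(y-X),\qquad \lambda^2=1-e^{-2X}. \tag{8}$$

Here the pump duration sets the gain, so one device is pure at every gain. It always delivers a transform-limited sech pulse of the same width.

The heralding probability is 1/4 at $X=\frac12\ln2$. For group indices of 2.2 and $\ell=1$ mm, this corresponds to a 5 ps pump. A real guide must truncate the sech tails, which causes an exponentially small error.

### Interference of N heralded single photons

An array of $N$ ideal sources heralds $N$ identical pure photons with probability $4^{-N}$. For $N=3$, this is about a thousand times the generation probability at the operating point of Ref. [1]. With ideal heralds, the $|210\rangle$ tritter dip studied there has unit visibility.

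Real sources differ from their design and from each other. Let $\kappa_0$ be either design at $\Gamma=\ln2$. Let source $j$ have coupling $\kappa_j$, with $\delta_j^2=\iint|\kappa_j-\kappa_0|^2$, and suppose that $\delta_j\le0.07$ or $\Gamma_j\le\ln2$. *The infidelity $\epsilon_j$ of its heralded photon with the design mode obeys*

$$\epsilon_j\le7\delta_j^2. \tag{9}$$

Now send one photon from each source into any linear network that, like its photon counters, is insensitive to temporal mode. *The output distribution $P$ obeys*

$$\tfrac12\sum_{\mathbf n}\big|P(\mathbf n)-P_{\rm ideal}(\mathbf n)\big|\le1-\prod_j(1-\epsilon_j)\le\sum_j\epsilon_j. \tag{10}$$

Both bounds are non-perturbative in the gain.

Pump-shape errors matter much less than a direct use of Eq. (9) suggests, because they mostly reshape the herald. Table I gives explicit bounds.

**Table I.** Error budget for the hyperbolic-secant source at $X=\frac12\ln2$, with fixed pump energy and centre. One pump-shape entry may be combined with truncation and phase error, and the Gaussian entry also with walk-off, by adding square roots.

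| Imperfection | Bound on contribution to $\epsilon$ |
|---|---|
| Linear intensity edges, each a fraction $r$ of the pulse width | $3.3\times10^{-3}\,r^3$ |
| Peak power multiplied by $u$ | $0.017\,(1-1/u)^2$ |
| Gaussian pump of intensity rms width $X/(2\sqrt\pi)$ | $7.3\times10^{-4}$ |
| Guide truncated to $\lvert z\rvert\le h\ell$ | $10\,e^{-2h}$ |
| Coupling phase error of $\lvert\kappa\rvert^2$-weighted rms $\theta$ | $4.9\,\theta^2$ |
| Gaussian pump walk-off, $\zeta=(\beta_p-\beta_s)/(\beta_s+\beta_i)$ | $105\,\zeta^2$ |

For example, 20% edges and a length of $12\ell$ give $\epsilon<1.7\times10^{-4}$. All photons then occupy the design mode with probability above 0.996 for 18 sources and above 0.98 for 100. For flawless factorable sources at the same gain, Eq. (5) caps this probability at $0.991^{N/2}$, which is below 0.93 and 0.64 respectively.

A uniform phase mismatch leaves either design exactly pure and only shifts its frequencies. Two secant sources whose mismatches differ by $\delta k$ have Hong–Ou–Mandel visibility

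$$V\ge1-(\delta k\,L)^2/16. \tag{11}$$

In the cross-polarized process described in Methods, a birefringence error gives $\delta k=\delta(\Delta n)|\omega_p-\omega_i|/c$. Take the uniformity $\delta(\Delta n)=10^{-6}$ and length $L=2.3$ cm of Ref. [1], with an 80 THz separation. This mismatch then costs less than $10^{-4}$ in visibility.

### Discussion

These results concern a model. We report no device, measurement or simulation, and the comparisons above are between designs within that model. Resonant and multi-pass sources lie outside it, as do Raman scattering, fluorescence, loss inside the interaction region and dispersion across each pulse.

Sharp pump edges have broad spectral wings, so practical pulses must be rounded. In SFWM, rounded edges also leave a residual Kerr phase, which must be counted in $\delta_j$. The secant source further needs more birefringence than the chip of Ref. [1], on which each photon would lie only about 2 THz from a pump.

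Loss after the source leaves each beam in a single mode, but an inefficient herald admits extra photons in that mode. For a number-resolving herald of efficiency $\eta$, the single-pair fraction is $[1-(1-\eta)\lambda^2]^2$. Operation at $\lambda^2=1/2$ therefore needs very efficient detection. Both designs remain exact if a lower gain is chosen.

In conclusion, time ordering imposes no trade-off between modal purity and heralding probability in a single-pass waveguide. The impurity of about one percent in ideal factorable sources comes from using the low-gain design rule at finite gain. Equation (4) is the exact rule, and a finite tapered guide satisfies it at the maximum heralding probability.

## Methods

### Propagation model

For co-propagating fields,

$$(\partial_z+\beta_s\partial_t)a=Gb^\dagger,\qquad(\partial_z+\beta_i\partial_t)b^\dagger=G^*a,$$

with $\beta_s\ne\beta_i$. In SFWM, $G\propto\gamma(z)A_p(t-\beta_pz)A_q(t-\beta_qz)$.

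Choose a length $\ell$ and set $T=(\beta_i-\beta_s)\ell$, $x=(t-\beta_sz)/T$ and $y=(\beta_iz-t)/T$. Then $x+y=z/\ell$, and Eq. (1) follows with $\kappa=\ell G$. The secant source has $\ell=L/2X$.

For a backward idler, $\partial_z$ changes sign in the second equation. Taking $T=(\beta_s+\beta_i)\ell$ and $y=(t+\beta_iz)/T$ gives Eq. (1) again, now with $y-x=z/\ell$.

### Kerr phases

Each wave $j$ gains phase at the rate $k_j(z)+\gamma_{jp}(z)|A_p|^2+\gamma_{jq}(z)|A_q|^2$. Absorbing the accumulated signal and idler phases into $a$ and $b$ restores Eq. (1) and changes only the phase of $\kappa$.

In the secant source, let $h_j(z)$ be this rate with both pumps on. At a point $(x,y)$ of the square, the waves $p$ and $s$ have seen pump $p$ throughout, and pump $q$ since $z=\ell x$. Their phases are therefore $\int_0^zh_j\,dz'$ plus a function of $x$ alone. The same holds for $q$ and $i$ with a function of $y$. Hence

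$$\arg\kappa=\int_0^z(h_p+h_q-h_s-h_i)\,dz'+\theta_1(x)+\theta_2(y).$$

Suppose the linear mismatch follows the taper so that the integrand is constant. Then the phase is separable, because $z=\ell(x+y)$. It is absorbed into $\phi$ and $w$, and Eq. (4) still holds.

### Phase and group-velocity matching

Birefringence supplies the two group-velocity matches and linear phase matching together, as in Refs. [3,4]. Let the two axes have $k_{H,V}=k^0_{H,V}+\beta_{H,V}\Omega+\beta_2\Omega^2/2$, where $\Omega$ is the offset from a reference frequency. Put $p$ and $i$ on $H$, and put $q$ and $s$ on $V$.

With $D=(\beta_H-\beta_V)/\beta_2$, choose $\Omega_s=\Omega_p+D$ and $\Omega_i=\Omega_q-D$. Energy is conserved, and $\beta_s=\beta_p$ and $\beta_i=\beta_q$. Finally,

$$k_s-k_q=\tfrac12(\Omega_s-\Omega_q)(\beta_s+\beta_q)=k_p-k_i,$$

which is the phase-matching condition.

## Supplementary Information

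Below, $\|\cdot\|$ is the $L^2$ norm of a function or the Hilbert–Schmidt norm of a kernel. The operator norm is $\|\cdot\|_{\rm op}$.

### I. The pair amplitude

Write $c=b^\dagger$. Equation (1) defines a Bogoliubov transformation

$$a_{\rm out}=\mathsf Aa_{\rm in}+\mathsf Bc_{\rm in},\qquad c_{\rm out}=\mathsf Ca_{\rm in}+\mathsf Dc_{\rm in}.$$

Preservation of the commutators makes $\mathsf D$ invertible and gives $\mathsf B^\dagger\mathsf A=\mathsf D^\dagger\mathsf C$. Set $f=\mathsf B\mathsf D^{-1}$. Then $a_{\rm out}-fc_{\rm out}$ and the adjoint of $c_{\rm out}-f^\dagger a_{\rm out}$ contain only input annihilation operators. This fixes the state as Eq. (2), with prefactor $\det(1-ff^\dagger)^{1/2}$.

Thus $f$ maps $c_{\rm out}=g$ to $a_{\rm out}$ for classical solutions with $a_{\rm in}=0$. Integrating the second equation of (1) back from the output gives $c=g(y)-\int_x^\infty\kappa^*a\,dx'$. With $\kappa_y=\kappa(\cdot,y)$, the first equation becomes

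$$\partial_ya=\kappa_yg(y)-M_ya,\qquad(M_y\psi)(x)=\kappa(x,y)\int_x^\infty\kappa^*(x',y)\psi(x')\,dx'. \tag{S1}$$

The norm $\|M_y\|_{\rm op}\le\|\kappa_y\|^2$ is integrable in $y$. The equation $\partial_y\psi=-M_y\psi$ therefore has an invertible propagator $R(y,y')$. It is a contraction for $y\ge y'$, since

$$M_y+M_y^\dagger=|\kappa_y\rangle\langle\kappa_y|\ge0. \tag{S2}$$

Solving Eq. (S1) gives

$$f(\cdot,y)=R(\infty,y)\,\kappa_y. \tag{S3}$$

### II. The sum rule

Let $Z_y$ map $g$ to $a(\cdot,y)$, and set $\Pi=Z_yZ_y^\dagger$. This trace-class operator starts at zero, ends at $ff^\dagger$, and obeys

$$\Pi'=|\kappa_y\rangle\langle\kappa_y|-M\Pi-\Pi M^\dagger.$$

By Eq. (S2), $Q=1-\Pi$ obeys $Q'=-MQ-QM^\dagger$. Hence $Q=R(y,-\infty)R(y,-\infty)^\dagger$ is positive and invertible. Since $Q$ commutes with $\Pi$, cyclicity of the trace and Eq. (S2) give

$$\frac{d}{dy}\ln\det Q=-\operatorname{tr}(Q^{-1}\Pi')=-\langle\kappa_y|Q^{-1}(1-\Pi)|\kappa_y\rangle=-\|\kappa_y\|^2.$$

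Integration proves Eq. (3) and the prefactor in Eq. (2). It also shows that, for every $y$,

$$\|Z_y\|_{\rm op}^2\le1-e^{-\Gamma}. \tag{S4}$$

### III. Pure sources

**Necessity.** Suppose $f=\phi w$. Equation (3) gives $\lambda<1$. Put $\psi(\cdot,y)=R(\infty,y)^{-1}\phi$, so that $\kappa=w\psi$ by Eq. (S3). The equation $\partial_y\psi=-M_y\psi$ now reads

$$\partial_y\psi=-|w|^2m\,\psi,\qquad m(x,y)=\int_x^\infty|\psi|^2dx'. \tag{S5}$$

It follows that

$$\partial_ym=-2|w|^2\int_x^\infty|\psi|^2m\,dx'=-|w|^2m^2,\qquad m(x,\infty)=\Phi(x).$$

The unique solution is $m=\Phi/(1-\Phi W)$. Then $|w|^2m=\partial_y\ln(1-\Phi W)$, so Eq. (S5) gives $\psi=\phi/(1-\Phi W)$. This is Eq. (4).

**Sufficiency.** Define $\psi=\phi/(1-\Phi W)$ and $\kappa=w\psi$. The coupling is square integrable because $\Phi W\le\lambda^2<1$. Direct integration gives $\int_x^\infty|\psi|^2=\Phi/(1-\Phi W)$. Thus $\psi$ solves Eq. (S5) and tends to $\phi$ as $y\to\infty$. Equation (S3) then gives $f=\phi w$.

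**Secant source.** Take $\phi(x)=\sqrt{\cos X}\sec x$ on $[0,X]$, and take $w$ to be the same function. Then $\Phi=\sin(X-x)/\cos x$, and

$$1-\Phi W=\frac{\cos x\cos y-\sin(X-x)\sin(X-y)}{\cos x\cos y}=\frac{\cos X\cos(x+y-X)}{\cos x\cos y}.$$

Substitution in Eq. (4) gives Eq. (7).

**Hyperbolic-secant source.** Put $\xi=x-X$ and $\nu=y-X$. Take $\phi=e^\xi$ for $0\le x\le X$, and $w=\operatorname{sech}\nu$. Then $\Phi=(1-e^{2\xi})/2$ and $W=2/(1+e^{2\nu})$, so

$$1-\Phi W=\frac{e^{2\xi}+e^{2\nu}}{1+e^{2\nu}}.$$

Substitution in Eq. (4) gives Eq. (8).

### IV. Limits of existing designs

**Single pump.** Here $|\kappa|$ is a function of $z$ times a function of $\tau=t-\beta_pz$, with or without Kerr phases. The convex hull of its essential support is therefore a product of intervals in $(z,\tau)$, contained in $0\le z\le L$.

If the source were pure, Eq. (4) would also make this hull a product of intervals in $(x,y)$. Since $z/\ell=y\pm x$ is bounded on it, both intervals would be bounded. The hull would then be a bounded rectangle with sides along constant $x$ and constant $y$. But a bounded product of intervals in $(z,\tau)$ has a side along constant $z$, a contradiction.

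**Relabelling time slices.** Suppose $\kappa(x,y)=A(x)\tilde\kappa(s(x),y)$, where $s(x)=\int_{-\infty}^x|A|^2$. The substitution $a=A\,\tilde a(s,y)$, $c=\tilde c(s,y)$ maps solutions for $\tilde\kappa$ to solutions for $\kappa$. Hence

$$f(x,y)=A(x)\tilde f(s(x),y). \tag{S6}$$

This is an isometry on the signal, so it preserves the singular values and the heralded idler state. The analogous change in $y$ also preserves the singular values.

**Factorable couplings.** These two changes reduce any $\kappa=A(x)B(y)$ to the constant $\sqrt\Gamma$ on the unit square. Expanding $R=e^{-(1-y)M}$ in Eq. (S3) gives a Bessel kernel, as is familiar for uniform coupling:

$$f=\sqrt\Gamma\,J_0\big(2\sqrt{\Gamma(1-x)(1-y)}\big).$$

Integrating the power series of $J_0^2$ gives

$$S\equiv\sum_k\sigma_k^2=\sum_{n\ge0}(-1)^n\binom{2n}{n}\frac{\Gamma^{n+1}}{[(n+1)!]^2}.$$

At $\Gamma=\ln2$ the terms alternate and decrease. The partial sums through $n=5$ and $n=6$ give $0.501133<S<0.501137$.

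Let $E=\sum_{j<k}\sigma_j^2\sigma_k^2$. Bonferroni's inequality and Eq. (3) give $\frac12\le1-S+E$. Therefore

$$1-\mathcal P=\frac{2E}{S^2}\ge\frac{2S-1}{S^2}>0.009,$$

which proves Eq. (5). The fidelity with any pure mode is at most $\sqrt{\mathcal P}$, which gives the cap $0.991^{N/2}$.

### V. Source homogeneity

**Stability.** Consider any two couplings $\kappa$ and $\kappa_0$. Put $d=\kappa-\kappa_0$, $\bar\kappa=(\kappa+\kappa_0)/2$ and $\delta=\|d\|$. Subtracting the two versions of Eq. (S1) and integrating gives

$$(f-f_0)g=\int R(\infty,y)\big[d_y\,g(y)-(M_y-M_{0,y})Z_{0,y}\,g\big]dy.$$

Because $R$ is a contraction, the first term has Hilbert–Schmidt norm at most $\delta$.

The kernel of $M_y-M_{0,y}$ is the half $x'>x$ of the Hermitian kernel $|d_y\rangle\langle\bar\kappa_y|+|\bar\kappa_y\rangle\langle d_y|$. Its norm is thus at most $\sqrt2\,\|d_y\|\|\bar\kappa_y\|$. Equation (S4) and the Cauchy–Schwarz inequality now give

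$$\|f-f_0\|\le\Big[1+\sqrt{2(1-e^{-\Gamma_0})}\;\|\bar\kappa\|\Big]\delta. \tag{S7}$$

Suppose $\Gamma_0\le\ln2$, and either $\Gamma\le\ln2$ or $\delta\le0.07$. Then $\|\bar\kappa\|\le\sqrt{\ln2}+0.035$, and the bracket is below 1.87.

For a pure design at $\Gamma_0=\ln2$, we have $\|f_0\|^2=1/2$. The idler fidelity is at least the squared overlap of the normalized pair amplitudes. Hence

$$\epsilon\le\|f-f_0\|^2/\|f_0\|^2\le7\delta^2,$$

which is Eq. (9).

**Pump shape.** Let $\kappa=A(x)\operatorname{sech}(x-y)$, with $\|A\|^2=X$ and the pump centred at $X/2$. By Eq. (S6), the idler state is that of the coupling $\operatorname{sech}(x(s)-y)$ on $0\le s\le X$, where $x(s)$ inverts $s(x)$. Since $\|\operatorname{sech}'\|^2=2/3$, its distance from the design obeys

$$\delta^2\le\tfrac23I,\qquad I=\int_0^X(x(s)-s)^2ds.$$

- On a linear edge of width $\rho=rX$, at distance $v$ from its foot, $|A|^2=v/\rho$ and $|x-s|=(\rho-v)^2/2\rho$. The two edges give $I=\rho^3/60$.
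- For a rectangle of intensity $u$, $x-s=(1/u-1)(s-X/2)$. Thus $I=(1-1/u)^2X^3/12$.
- For a Gaussian of intensity rms width $\sigma$, $I=X(\sigma^2-\sigma X/\sqrt\pi+X^2/12)$. At $\sigma=X/(2\sqrt\pi)$, this equals $(1-3/\pi)X^3/12$.

**Other errors.**

- Truncation gives $\delta^2=2X(1-\tanh h)\le4Xe^{-2h}$.
- A phase error gives $\delta^2\le\Gamma\theta^2$.
- Walk-off replaces $A(x)$ by $A(x-\zeta z/\ell)$. Using $\int v^2\operatorname{sech}^2v\,dv=\pi^2/6$, we get $\delta^2\le\pi^2\zeta^2\|A'\|^2/6$. The Gaussian above has $\|A'\|^2=\pi/X$.

The entries of Table I are these values of $7\delta^2$, rounded up. Every coupling involved has $\Gamma\le\ln2$, so Eq. (S7) applies to each successive change, and the distances add.

**Uniform mismatch.** A mismatch multiplies $\kappa$ by $e^{i\delta k z}$, which is separable in $x$ and $y$, so the source stays pure. For the secant source, averaging over the normalized distribution $|w|^2$ gives

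$$V=|\langle e^{i\delta k\ell y}\rangle|^2\ge1-(\delta k\,\ell)^2\operatorname{Var}(y).$$

Since $\operatorname{Var}(y)\le X^2/4$ and $L=2X\ell$, Eq. (11) follows.

### VI. Interference statistics

We use the symmetric-subspace argument of Shchesnovich [19]. With one photon per input port, each counting outcome corresponds to an operator on the $N$ temporal states that is a linear combination of permutations. It commutes with the projector onto the symmetric subspace, and acts on that subspace as the scalar $P_{\rm ideal}(\mathbf n)$.

Therefore $P=qP_{\rm ideal}+(1-q)P'$, where $P'$ is a probability distribution and $q$ is the weight of the input in the symmetric subspace. The state with every photon in the design mode is symmetric, and the sources are independent. Hence $q\ge\prod_j(1-\epsilon_j)$, which proves Eq. (10).
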